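\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\supe}{\supseteq}
\newcommand{\es}{\emptyset}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb N}
\newcommand{\Xbar}{{\overline X}}
\newcommand{\dcl}[1]{\lceil#1\rceil}
\newcommand{\cl}{\operatorname{cl}}

\title{A short proof of the equivalence of the axioms\\ for infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Bruhn, Diestel, Kriesell, Pendavingh and Wollan that the independence, base, closure, circuit and rank axioms for infinite matroids are equivalent and admit duality and minors. It rests on two reformulations of the augmentation axiom, one self-dual and the other local.
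\end{abstract}

\section*{Introduction}

An infinite matroid whose circuits are required to be finite will rarely have a dual of the same kind. Rado~\cite{Rado} asked in 1966 for a notion of infinite matroid without this defect. Suitable structures were found by Higgs~\cite{Higgs}, who called them B-matroids, and were given a simpler description by Oxley~\cite{Oxley}. Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{BDKPW} then showed that they can be axiomatized in all the customary ways. Their theorem says that five axiom systems, for independent sets, bases, closure, circuits and relative rank, describe one class of objects, and that this class is closed under duality, deletion and contraction.

The difficulty in this theorem is that the augmentation axiom (I3) speaks only of bases of the whole ground set, whereas closure, circuits and rank concern its subsets. In~\cite{BDKPW} the gap is bridged by duality. First the independence axioms are verified for the dual. The dual is used to verify them for restrictions. From restrictions one gets to the bases of contractions, from these to the relative rank, and then to the relative rank of minors. For the converse implications, (I3) is derived from each of the other systems by an argument of its own. The formal development in Mathlib~\cite{Mathlib} also reaches restrictions by way of the dual. Bowler's lectures~\cite{Bowler} take another route, which passes through a more general theory of scrawl systems and their duals, minors and bases.

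Our purpose is to replace these preparations with one observation. Let $J$ be a maximal independent subset of a set~$X$. The sets outside $X$ that complete $J$ to a base form an antichain, and by (I3) every base contains one of them. So they are the minimal sets of the form $B\sm X$ with $B$ a base. In particular, {\em they do not depend on~$J$.}

This yields two equivalent forms of~(I3). The first is invariant under taking complements, which gives duality. The second says that whether $J$ stays independent when we add a given point outside $X$ depends on $X$ alone. It passes verbatim to restrictions. It is also the common reason why the closure, circuit and rank axioms define matroids: each of these systems has a way of saying, without mentioning~$J$, that $X$ spans the point. Thus no augmentation argument is needed for duals, for restrictions, or for any of these three systems. The equivalence proofs use neither duality nor contraction, and elements are counted only in connection with rank.

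The ingredients have precedents. The description of the sets completing $J$ is implicit in \cite[Lemmas 3.2 and~3.5]{BDKPW}, where it is a consequence of the duality and restriction theorems; the point here is to prove it first, and to use it as a characterization. For finite ground sets, Castillo, Martin and Samper~\cite{CMS} characterized matroids by `link-invariance', of which our second form of (I3) is the one-point case. A related augmentation axiom without cardinalities appears in~\cite{Bowler}. Several elementary steps of Section~\ref{eq} are kept from~\cite{BDKPW}, notably the passage from (B2) to~(I3), the definition of the fundamental circuit, and the ways in which (CL4) and (C3) are obtained and applied. The calculations from the rank axioms go back to Pendavingh~\cite{Pendavingh}. All these steps are proved here.

Section~\ref{axioms} lists the axioms. Section~\ref{basics} contains the observation above, with duality and minors as its consequences (\cite[Theorems 3.1 and~3.4, Lemma~3.5]{BDKPW}). In Section~\ref{eq} we prove the equivalence of the five systems (\cite[Theorems 4.1--4.3 and~4.5]{BDKPW}). Section~\ref{links} recovers their connection with B-matroids and with finitary matroids.

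Throughout, $E$ is an arbitrary set, and the letters $X,Y,Z$ denote subsets of~$E$. We put $\Xbar:=E\sm X$, and write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\sm\{x\}$. For $\B\sub 2^E$, the set of all subsets of members of $\B$ is~$\dcl\B$. As in~\cite{BDKPW}, sizes of sets are taken in $\N\cup\{\infty\}$, where $0\in\N$.

\section{The five axiom systems}\label{axioms}

The axioms and their labels are those of~\cite{BDKPW}. Given $\I\sub 2^E$, a {\em base of~$X$\/} is a maximal member of $\I\cap 2^X$; a {\em base\/}, without qualification, is a base of~$E$. Each system imposes the following condition on a suitable~$\I$:
\begin{itemize}
\item[(M)] For every~$X$, each member of $\I\cap 2^X$ is contained in a base of~$X$.
\end{itemize}

\subsection{Independence axioms}

These concern a set $\I\sub 2^E$.
\begin{itemize}\itemsep=0pt
\item[(I1)] $\es\in\I$.
\item[(I2)] Subsets of members of $\I$ lie in~$\I$.
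\item[(I3)] If $B$ is a base and $I\in\I$ is not, then $I+x\in\I$ for some $x\in B\sm I$.
\item[(IM)] (M) holds for~$\I$.
\end{itemize}
If all four hold, $(E,\I)$ is a {\em matroid\/}. If (I1), (I2) and (IM) hold, we call it a {\em prematroid\/}. The members of $\I$ are {\em independent\/}, the other subsets of $E$ are {\em dependent\/}, and the minimal dependent sets are the {\em circuits\/}. Note that, by~(I2), an independent set $J\sub X$ is a base of $X$ as soon as $J+x$ is dependent for all $x\in X\sm J$.

The {\em closure operator\/} and the {\em relative rank function\/} of a matroid are given, for $X\sub Y$, by
\begin{align*}
\cl(X)&:=X\cup\{\,x\in E : I+x\notin\I\text{ for some }I\in\I\cap 2^X\,\},\\
r(Y|X)&:=\max\,\{\,|I\sm J| : J\text{ is a base of $X$ and }J\sub I\in\I\cap 2^Y\,\}.
\end{align*}
That the maximum exists will be shown in the proof of Theorem~\ref{Req}.

\subsection{Base axioms}

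These concern a set $\B\sub 2^E$.
\begin{itemize}\itemsep=0pt
\item[(B1)] $\B\ne\es$.
\item[(B2)] If $B_1,B_2\in\B$ and $x\in B_1\sm B_2$, then $B_1-x+y\in\B$ for some $y\in B_2\sm B_1$.
\item[(BM)] (M) holds for~$\dcl\B$.
\end{itemize}

\subsection{Closure axioms}

These concern a map $\cl\colon 2^E\to 2^E$. A set $I$ is {\em $\cl$-independent\/} if no $x\in I$ lies in $\cl(I-x)$.
\begin{itemize}\itemsep=0pt
\item[(CL1)] $X\sub\cl(X)$.
\item[(CL2)] If $X\sub Y$, then $\cl(X)\sub\cl(Y)$.
\item[(CL3)] $\cl(\cl(X))=\cl(X)$.
\item[(CL4)] If $y\in\cl(Z+x)\sm\cl(Z)$, then $x\in\cl(Z+y)$.
\item[(CLM)] (M) holds for the $\cl$-independent sets.
\end{itemize}

\subsection{Circuit axioms}

These concern a set $\C\sub 2^E$. A set is {\em $\C$-independent\/} if it has no subset in~$\C$.
\begin{itemize}\itemsep=0pt
\item[(C1)] $\es\notin\C$.
\item[(C2)] $\C$ is an antichain.
\item[(C3)] Let $W\sub C\in\C$, and for each $w\in W$ let $C_w\in\C$ satisfy $C_w\cap W=\{w\}$. Put $U:=\bigcup_{w\in W}C_w$. Then each $z\in C\sm U$ lies in some $C'\in\C$ with $C'\sub(C\cup U)\sm W$.
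\item[(CM)] (M) holds for the $\C$-independent sets.
\end{itemize}

\subsection{Rank axioms}

These concern a function $r$ with values $r(Y|X)\in\N\cup\{\infty\}$ for all $X\sub Y$. A set $I$ is {\em $r$-independent\/} if $r(I\,|\,I-x)>0$ for every $x\in I$.
\begin{itemize}\itemsep=0pt
\item[(R1)] $r(Y|X)\le|Y\sm X|$ for $X\sub Y$.
\item[(R2)] $r(X\cup Y\,|\,X)\le r(Y\,|\,X\cap Y)$ for all $X$ and~$Y$.
\item[(R3)] $r(Z|X)=r(Z|Y)+r(Y|X)$ for $X\sub Y\sub Z$.
\item[(R4)] If $Y$ is the union of a non-empty family of sets $Y_\gamma\supe X$ with $r(Y_\gamma|X)=0$, then $r(Y|X)=0$.
\item[(RM)] (M) holds for the $r$-independent sets.
\end{itemize}

\section{Traces, duality and minors}\label{basics}

Let $\B\sub 2^E$ be a non-empty antichain, and let $\I=\dcl\B$. Then $\I$ satisfies (I1) and~(I2), its bases are the members of~$\B$, and every prematroid has this form. Call the sets $B\cap X$ with $B\in\B$ the {\em traces\/} of $\B$ on~$X$. The independent subsets of $X$ are the subsets of these traces. So the bases of $X$ are the maximal traces on~$X$, and (IM) says that, on every set, each trace is contained in a maximal one.

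Here are our two forms of~(I3), a trace condition and a local condition:
\begin{itemize}
\item[(T)] For every~$X$, each trace on $\Xbar$ contains a minimal one, and the union of any maximal trace on $X$ with any minimal trace on $\Xbar$ is a base.
\item[(L)] For every $X$ and $x\in\Xbar$, the set $J+x$ is independent either for all bases $J$ of $X$ or for none.
\end{itemize}

\begin{theorem}\label{key}
For a prematroid, the statements {\rm(I3), (T)} and {\rm(L)} are equivalent. If they hold, then every base $J$ of a set $X$ and every $K\sub\Xbar$ satisfy
\begin{align}
J\cup K\in\B\ &\iff\ K\text{ is a minimal trace on }\Xbar,\label{base}\\
J\cup K\in\I\ &\iff\ K\text{ is contained in a minimal trace on }\Xbar.\label{indep}
\end{align}
\end{theorem}

\begin{proof}
Given $X$ and a base $J$ of~$X$, put
$$\K:=\{\,K\sub\Xbar : J\cup K\in\B\,\}.$$
This is a set of traces on~$\Xbar$, and it is an antichain because $\B$ is.

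(I3)$\to$(T). Given $B\in\B$, extend $J$ to a base $B'$ of $J\cup B$. Then $B'\in\B$ by~(I3), and $B'\cap X=J$ by the maximality of~$J$. So $B'\sm X$ lies in~$\K$, and it is a subset of $B\sm X$. Thus every trace on $\Xbar$ contains a member of~$\K$. It follows that $\K$ is the set of minimal traces on~$\Xbar$: a minimal trace equals the member it contains, while a trace properly inside a member would contain a second member. Since $X$ has a base, and $J$ was an arbitrary one, both parts of (T) follow.

(T)$\to$(L). By~(T), the antichain $\K$ contains all the minimal traces on~$\Xbar$. It contains no other trace, since any other properly contains a minimal one. This is~\eqref{base}. Every base containing $J$ meets $X$ exactly in~$J$, so \eqref{indep} follows. Its right-hand side does not involve~$J$, and for $K=\{x\}$ we obtain~(L).

(L)$\to$(I3). If $I$ and $B$ violate~(I3), then both are bases of $X:=I\cup B$. As $I\notin\B$, there is an $x\in\Xbar$ such that $I+x$ is independent. But $B+x$ is dependent, contrary to~(L).
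\end{proof}

\begin{theorem}\label{minors}
Let $M=(E,\I)$ be a matroid, with $\B$ its set of bases, and let $X\sub E$.
\begin{enumerate}[\rm (i)]\itemsep=0pt
\item The restriction $M|X:=(X,\,\I\cap 2^X)$ is a matroid.
\item $\B^*:=\{\,E\sm B : B\in\B\,\}$ is the set of bases of a matroid $M^*$ on~$E$.
\item Let $J$ be any base of~$X$. A set $K\sub\Xbar$ is a base of the contraction $M/X:=(M^*|\Xbar)^*$ if and only if $J\cup K\in\B$, and it is independent in $M/X$ if and only if $J\cup K\in\I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The statements (I1), (I2), (IM) and (L) for $M|X$ are special cases of those for~$M$.

(ii) Like~$\B$, the set $\B^*$ is a non-empty antichain. Its traces on a set $Y$ are the complements in $Y$ of those of~$\B$, so maximal and minimal traces change roles. By (IM) and~(T), every trace of $\B$ lies between a minimal and a maximal one, and hence so does every trace of~$\B^*$. Thus $(E,\dcl{\B^*})$ is a prematroid satisfying the first part of~(T). The second part, for $\B^*$ and~$Y$, is obtained from that for $\B$ and $\overline Y$ by taking complements.

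(iii) The bases of $M^*|\Xbar$ are the maximal traces of $\B^*$ on~$\Xbar$. Their complements in~$\Xbar$, the bases of~$M/X$, are the minimal traces of $\B$ on~$\Xbar$. Now apply \eqref{base} and~\eqref{indep}.
\end{proof}

\section{Equivalence of the five systems}\label{eq}

Each of the next four theorems gives a pair of mutually inverse translations between matroids and the models of one of the other systems.

\begin{theorem}\label{Beq}\
\begin{enumerate}[\rm (i)]\itemsep=0pt
\item The set $\B$ of bases of a matroid $(E,\I)$ obeys the base axioms, and $\dcl\B=\I$.
\item If $\B$ obeys the base axioms, then $(E,\dcl\B)$ is a matroid whose set of bases is~$\B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Everything except (B2) is immediate from (I1), (I2) and~(IM). Given $x\in B_1\sm B_2$, axiom (I3) provides $y\in B_2\sm B_1$ such that $B_1-x+y$ is independent. Both this set and $B_1$ are bases of the dependent set $B_1+y$. As $B_1\in\B$, we get $B_1-x+y\in\B$ from \eqref{base} with $K=\es$.

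(ii) By (B1) and~(B2), $\B$ is a non-empty antichain, so in view of (BM) only (I3) needs proof. Let $I\subsetneq B_1\in\B$ and $B\in\B$, and pick $x\in B_1\sm I$. If $x\in B$, we can add $x$ to~$I$. Otherwise (B2) gives $y\in B\sm B_1$ with $I+y\sub B_1-x+y\in\B$, and we can add~$y$.
\end{proof}

The remaining three systems are treated alike. In each we express the given data at a set $X$ in terms of an arbitrary base of~$X$. Since the data do not depend on that base, this proves~(L).

\begin{theorem}\label{CLeq}\
\begin{enumerate}[\rm (i)]\itemsep=0pt
\item The closure operator $\cl$ of a matroid $(E,\I)$ obeys the closure axioms, and the $\cl$-independent sets are those in~$\I$.
\item If $\cl$ obeys the closure axioms and $\I$ consists of the $\cl$-independent sets, then $(E,\I)$ is a matroid whose closure operator is~$\cl$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we show that
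\begin{equation}\label{closure}
\cl(X)=J\cup\{\,x\in E : J+x\notin\I\,\}\quad\text{for every base $J$ of~$X$.}
\end{equation}

(i) The right-hand side of \eqref{closure} contains $X$ and is contained in~$\cl(X)$. If $x\in\cl(X)\sm X$, then $I+x$ is dependent for some independent $I\sub X$. By (IM) and (I2) we may take $I$ to be a base of~$X$, so $J+x$ is dependent by~(L). This proves~\eqref{closure}.

(CL1) and (CL2) are clear. By~\eqref{closure}, a base of $X$ is also a base of~$\cl(X)$; applying \eqref{closure} to both sets gives~(CL3). In (CL4) we may assume that $y\ne x$, so $I+y$ is dependent for some independent $I\sub Z+x$. As $y\notin\cl(Z)$, the subset $I-x+y$ of $Z+y$ is independent. Adding $x$ makes it dependent, so $x\in\cl(Z+y)$.

Independent sets are $\cl$-independent by~(I2). If $X$ is dependent, then any base of $X$ misses some $x\in X$, and $x\in\cl(X-x)$. So the $\cl$-independent sets are those in~$\I$, which also gives~(CLM).

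(ii) By (CL2) and~(CLM), $(E,\I)$ is a prematroid. Let $J\in\I$ and $x\notin J$. If $x\in\cl(J)$, then $J+x\notin\I$. Conversely, if $J+x\notin\I$, then $y\in\cl(J+x-y)$ for some $y\in J+x$. This implies $x\in\cl(J)$: directly if $y=x$, and otherwise by (CL4) with $Z=J-y$. Together with (CL1) this proves \eqref{closure} for $X=J$. If $J$ is a base of~$X$, we thus have $J\sub X\sub\cl(J)$, whence $\cl(X)=\cl(J)$ by (CL2) and~(CL3). So \eqref{closure} holds in general.

Now \eqref{closure} implies~(L), so $(E,\I)$ is a matroid. By the proof of~(i), its closure operator is also given by~\eqref{closure}, and hence equals~$\cl$.
\end{proof}

\begin{theorem}\label{Ceq}\
\begin{enumerate}[\rm (i)]\itemsep=0pt
\item The set $\C$ of circuits of a matroid $(E,\I)$ obeys the circuit axioms, and the $\C$-independent sets are those in~$\I$.
\item If $\C$ obeys the circuit axioms and $\I$ consists of the $\C$-independent sets, then $(E,\I)$ is a matroid whose set of circuits is~$\C$.
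\end{enumerate}
\end{theorem}

\begin{proof}
(i) We claim that, if $I$ is independent and $Z=I+z$ is not, then
$$F:=\{\,x\in Z : Z-x\in\I\,\}$$
is a circuit. Clearly $z\in F$, and the proper subsets of $F$ are independent. If $F$ is independent too, extend it to a base $J$ of $Z$ and pick $y\in Z\sm J$. As $y\notin F$, we have $y\in I$, and $Z-y$ is dependent. So both $I-y$ and $J$ are bases of $Z-y$. Adding $y$ keeps the first independent but not the second. This contradicts (L) and proves the claim.

Hence every dependent set $D$ contains a circuit: take a base $I$ of $D$ and any $z\in D\sm I$. So the $\C$-independent sets are those in~$\I$, and (CM) holds. (C1) and (C2) are clear.

In the setting of~(C3), put $Y:=(C\cup U)\sm(W+z)$. Each $C_w-w$ is an independent subset of~$Y$, so $W\sub\cl(Y)$. Hence $C-z\sub\cl(Y)$, and $z\in\cl(\cl(Y))=\cl(Y)$ by Theorem~\ref{CLeq}. So $I+z$ is dependent for some independent $I\sub Y$, and our claim yields a circuit $C'$ with $z\in C'\sub Y+z=(C\cup U)\sm W$.

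(ii) By (C1) and~(CM), $(E,\I)$ is a prematroid, and by (C2) its circuits are the members of~$\C$. To obtain (L) we show that, for every base $J$ of $X$ and every $z\in\Xbar$,
\begin{equation}\label{circuit}
J+z\notin\I\ \iff\ z\in C\sub X+z\text{ for some }C\in\C.
\end{equation}
The forward implication is clear. Conversely, given such a~$C$, let $W:=C\sm(J+z)$. For each $w\in W\sub X\sm J$, the maximality of $J$ gives a set $C_w\in\C$ with $w\in C_w\sub J+w$. Now (C3) yields a member of $\C$ inside $J+z$.
\end{proof}

\begin{theorem}\label{Req}\
\begin{enumerate}[\rm (i)]\itemsep=0pt
\item The relative rank function $r$ of a matroid $(E,\I)$ is well defined and obeys the rank axioms, and the $r$-independent sets are those in~$\I$.
\item If $r$ obeys the rank axioms and $\I$ consists of the $r$-independent sets, then $(E,\I)$ is a matroid whose relative rank function is~$r$.
\end{enumerate}
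\end{theorem}

\begin{proof}
In a prematroid, any finite chain of sets has nested bases, by~(IM). In both parts we show that
\begin{equation}\label{rank}
r(Y|X)=|I\sm J|\quad\text{whenever $J\sub I$ are bases of $X\sub Y$, respectively.}
\end{equation}

(i) Let $J'$ be a base of $X$ and $J'\sub I'\in\I\cap 2^Y$, and put $K:=I'\sm J'\sub\Xbar$. For \eqref{rank} we must show that $|K|\le|I\sm J|$, and we may assume that $I\sm J$ is finite. By~\eqref{indep}, the set $J\cup K$ is independent; extend it to a base $I''$ of~$Y$. The bases of $Y$ satisfy~(B2), by Theorems \ref{minors}\,(i) and~\ref{Beq}. Starting from~$I$, we can therefore exchange the finitely many elements of $I\sm I''$, one by one, for elements of~$I''$. This preserves $J$ and the number of elements outside~$J$. It ends with a base of $Y$ inside~$I''$, that is, with~$I''$. So $|I\sm J|=|I''\sm J|\ge|K|$.

(R1) and (R3) are immediate from~\eqref{rank}. For~(R2), take bases $H\sub J\sub I$ of $X\cap Y\sub X\sub X\cup Y$. Then $H\cup(I\sm J)$ is an independent subset of~$Y$, so $r(Y\,|\,X\cap Y)\ge|I\sm J|=r(X\cup Y\,|\,X)$. Finally, \eqref{rank} and \eqref{closure} show that $r(Y|X)=0$ if and only if $Y\sub\cl(X)$. This gives~(R4). It also shows that the $r$-independent sets are the $\cl$-independent sets, which are those in~$\I$; so (RM) holds.

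(ii) For $x\in J\sub I$, axiom (R2) gives $r(I\,|\,I-x)\le r(J\,|\,J-x)$. So (I2) holds, and $(E,\I)$ is a prematroid by~(RM). If $J\sub I\in\I$, then $r(I|J)=|I\sm J|$. Indeed, adding the elements of a finite set $F\sub I\sm J$ to $J$ one at a time, we get $r(I|J)\ge r(J\cup F\,|\,J)\ge|F|$ from~(R3), and the upper bound is~(R1).

Next, $r(X|J)=0$ for every base $J$ of~$X$. By (R1) and (R4) it is enough to check that $r(J+x\,|\,J)=0$ for $x\in X\sm J$. As $J+x\notin\I$, we have $r(J+x\,|\,J+x-y)=0$ for some $y\in J+x$. If $y=x$ we are done. If not, we compute $r(J+x\,|\,J-y)$ by (R3) in two ways and find that
$$r(J+x\,|\,J)+1=0+r(J+x-y\,|\,J-y)\le1.$$

For bases $J\sub I$ of $X\sub Y$ we thus have $r(X|J)=0=r(Y|I)$, and (R3) gives $r(Y|X)=r(Y|J)=r(I|J)=|I\sm J|$. This is~\eqref{rank}. In particular, for $x\in\Xbar$ the set $J+x$ is independent if and only if $r(X+x\,|\,X)=1$. So (L) holds, and $(E,\I)$ is a matroid. By the proof of~(i), its relative rank function is also given by~\eqref{rank}, and hence equals~$r$.
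\end{proof}

\section{Links with earlier axiom systems}\label{links}

The proof of the main theorem is now complete. We add the two results that relate it to the older notions of an infinite matroid, \cite[Theorem~5.1]{BDKPW} and \cite[Corollaries 3.9 and~4.4]{BDKPW}.

In our terms, Oxley's axioms for B-matroids~\cite{Oxley} ask for a prematroid in which the bases of every set satisfy~(B2). So the following says that matroids and B-matroids are the same.

\begin{theorem}
A prematroid is a matroid if and only if, for every~$X$, the bases of $X$ satisfy~{\rm(B2)}.
\end{theorem}

\begin{proof}
Necessity follows from Theorems \ref{minors}\,(i) and~\ref{Beq}\,(i). For sufficiency take $X=E$ and apply Theorem~\ref{Beq}\,(ii).
\end{proof}

A {\em finitary matroid\/} in the classical sense is a pair $(E,\I)$ satisfying (I1), (I2) and the following two axioms:
\begin{itemize}\itemsep=0pt
\item[(I3)$_{\rm fin}$] If $I,I'\in\I$ and $|I|<|I'|<\infty$, then $I+x\in\I$ for some $x\in I'\sm I$.
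\item[(I4)] Every dependent set has a finite dependent subset.
\end{itemize}

\begin{theorem}
The finitary matroids are precisely the matroids whose circuits are all finite.
\end{theorem}

\begin{proof}
Every matroid satisfies (I3)$_{\rm fin}$: if no such $x$ exists, then $I$ is a base of $I\cup I'$, and $|I|=r(I\cup I'\,|\,\es)\ge|I'|$ by~\eqref{rank}. By Theorem~\ref{Ceq}\,(i), a matroid satisfies (I4) if and only if its circuits are finite.

It remains to show that a finitary matroid is a matroid. Zorn's Lemma gives~(IM). Suppose (L) fails: some $X$ has bases $J,J'$ such that $J+x$ is independent and $J'+x$ is not, where $x\in\Xbar$. By (I4) there is a finite $F'\sub J'$ with $F'+x$ dependent. Applying (I4) to $J+y$ for each $y\in F'\sm J$, we find a finite $F\sub J$ that is a base of $F\cup F'$. Extend $F'$ to a base $G$ of $F\cup F'$. By (I3)$_{\rm fin}$ we have $|G|\le|F|<|F+x|$, so $G$ can be augmented from $F+x$. By the maximality of~$G$, the new element must be~$x$. But $G+x\supe F'+x$ is dependent, a contradiction.
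\end{proof}

\end{document}
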